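\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\hS}{\widehat S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\medskip\noindent(#1) \textit{#2.}}

\title{High level excursion sets of infinitely divisible\\ random fields beyond regular variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

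\begin{document}
\maketitle

\begin{abstract}
We study the set on which a smooth infinitely divisible random field exceeds a high level, given that this set is nonempty. Adler, Samorodnitsky and Taylor found the limiting joint law of the numbers of critical points in this set when the L\'evy measure is regularly varying with a finite index. We prove their formula under weaker assumptions and extend the theory to infinite index, that is, to all rapidly varying tails. Neither subexponentiality nor convolution equivalence is required, so gamma noise and bounded jumps are included.

For moving averages with a single-peaked kernel, the normalized field converges to a uniformly placed copy of the kernel if and only if the marginal tail is rapidly varying. The excursion set is then asymptotically an ellipsoid, and this yields exact asymptotics for the supremum. For nonnegative, unimodal, rapidly decaying kernels, regular and rapid variation are the only cases in which the normalized field has a limit.
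\end{abstract}

\section{Introduction}

Let $X$ be an infinitely divisible random field with $C^2$ sample paths on the cube $M=[0,1]^d$, let $X^*$ be its maximum, and let
\[
A_u=\{t\in M: X(t)>u\}.
\]
We ask what $A_u$ looks like, for large $u$, under the conditional law $\P_u=\P\{\,\cdot\mid X^*>u\}$.

For stationary Gaussian fields the answer is a small ellipsoid; see \cite{AT}, and \cite{CHS} for recent refinements. Adler, Samorodnitsky and Taylor \cite[Theorem 3.1]{AST} showed that the answer is very different when the L\'evy measure is regularly varying with exponent $-\alpha$, $0<\alpha<\infty$. One large jump then causes the exceedance, and the critical points of $X$ in $A_u$ imitate those of a randomly chosen section of the kernel. For the extremes of such fields see also \cite{F05,RNS}.

The general results known to us for lighter tails retain the single large jump. They assume, as in \cite{RS,BS}, that the L\'evy measure is subexponential or convolution equivalent. For such measures Fasen \cite{F06,F09} described the extremes of moving averages on the line. R{\o}nn-Nielsen and Jensen \cite{RJ16,RJ17} found the tail of the supremum of a field and the probability that $A_u$ contains an object of a given shape, and Stehr and R{\o}nn-Nielsen \cite{SR} treated growing domains. These classes exclude the gamma L\'evy measure, all superexponential tails and all bounded jumps. Outside them there are results for special models, such as shot noise on the line with a monotone response \cite{HT,DO} and scan statistics \cite{Chan}.

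Our main result, Theorem \ref{main}, covers the range $0<\alpha\le\infty$ and does not depend on there being a single large jump. Here is a special case. Let $X(t)=\int g(t-s)\,\mu(ds)$, where $g\ge0$ has a unique global maximum $g(0)=1$, with $\Lambda=-\nabla^2g(0)$ positive definite. Suppose that $\mu$ has some positive jumps, and that the right tail $H$ of its L\'evy measure either vanishes eventually or satisfies
\[
H(Lx)/H(x)\to0\qquad\text{for every }L>1 .
\]
Then, under $\P_u$, the field $X/u$ converges in law in $C^2(M)$ to $g(\cdot-U)$, with $U$ uniform on $M$. With probability tending to one, $A_u$ is convex and contains exactly one critical point. If $X(0)$ is in the Gumbel domain of attraction with auxiliary function $b$, then also
\begin{equation}\label{intro}
\P\{X^*>u\}\sim\sqrt{\det\Lambda}\,\Bigl(\frac{u}{2\pi b(u)}\Bigr)^{d/2}\P\{X(0)>u\}.
\end{equation}
With $b(u)=1/u$ this has the form of the classical Gaussian formula.

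For finite $\alpha$, Theorem \ref{main} contains the main theorem of \cite{AST}. It removes the assumptions that the sample paths are Morse functions and that the derivatives of the kernel are bounded. The principal contribution is the case $\alpha=\infty$, where the tail condition we obtain is necessary as well as sufficient.

Section 2 sets out the model and the assumptions. Section 3 states the main theorem, and Section 4 draws its topological consequences. Section 5 treats moving averages, proves \eqref{intro} and works out examples. The proof of the main theorem is in Section 6. The letters $C$ and $c$ denote positive constants, independent of $u$, that need not be the same at each appearance.

\section{Smooth infinitely divisible random fields and their tails}

\subsection{The model and its jumps}

We work with the model of \cite{AST},
\[
X(t)=\int_S f(s,t)\,\mu(ds),\qquad t\in M,
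\]
where $\mu$ is an infinitely divisible, independently scattered random measure \cite{RR} with L\'evy measure $F(ds,dx)=\rho(s;dx)\,m(ds)$. A Gaussian part and a shift are allowed. Let $B=C^2(M)$, with its usual norm $\|\cdot\|$, and write $h^*=\max_Mh$ for $h\in B$.

\begin{assumption}\label{smooth}
The sample paths of $X$ and the sections $f(s,\cdot)$ belong to $B$.
\end{assumption}

We use the following standard facts; see \cite{Linde,Ros89} and Sections 2 and 6 of \cite{AST}. The field is an infinitely divisible element of $B$. Its L\'evy measure $\lambda$ is the image of $F$ under $(s,x)\mapsto xf(s,\cdot)$, and $\lambda\{\|h\|>K\}<\infty$ for $K>0$. One can realize $X$ together with a Poisson process of intensity $F$, whose points give the \emph{jumps} $xf(s,\cdot)$. If $F(D)<\infty$, then $X$ is the sum of the jumps from $D$ and of an infinitely divisible element that is independent of the points in $D$. The L\'evy measure of the latter is the image of the restriction of $F$ to $D^c$.

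It is convenient to move the sign of a jump into the kernel. For $\sigma=(s,\pm)$ put
\[
\phi_\sigma=\pm f(s,\cdot),\qquad \bar\rho_\sigma(x)=\rho\bigl(s;\pm(x,\infty)\bigr),\quad x>0 .
\]
Every jump is then $x\phi_\sigma$, with a \emph{size} $x>0$ and a \emph{profile} $\phi_\sigma$. Let $\hS$ be the set of $\sigma$ with $\phi_\sigma^*>0$ and $\bar\rho_\sigma\not\equiv0$. We also write $m$ for the product of $m$ with counting measure on the signs. Jumps with $\sigma\in\hS$ are called \emph{upward}. The other jumps are nonpositive on $M$, and we assume nothing more about them.

\subsection{Regular variation}

The first tail assumption is that of \cite{AST}, imposed on the upward jumps only.

\begin{assumption}\label{RV}
There are a function $H$, regularly varying with exponent $-\alpha$, $0<\alpha<\infty$, a measurable $w\ge0$ and a number $a>0$ such that, for all $\sigma\in\hS$,
\[
\lim_{x\to\infty}\bar\rho_\sigma(x)/H(x)=w(\sigma),\qquad
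\bar\rho_\sigma(x)\le Cw(\sigma)H(x)\quad(x\ge a).
\]
Moreover, $\sup_{\hS}\phi_\sigma^*<\infty$, and $0<\int_{\hS}w(\sigma)(\phi_\sigma^*)^{p}\,m(d\sigma)<\infty$ for some $p\in(0,\alpha)$.
\end{assumption}

\subsection{Rapid variation}

A nonincreasing function $R\ge0$ is \emph{rapidly varying} if $R(Lu)/R(u)\to0$ for every $L>1$. We read $0/0$ as $0$, so that functions that vanish eventually are included. Iterating the definition with $L=2$ shows that, for every $n$, there are $C$ and $u_0$ with
\begin{equation}\label{potter}
R(Lu)\le CL^{-n}R(u),\qquad L\ge1,\ u\ge u_0 .
\end{equation}

The next assumption says that the local tails are comparable with a reference tail $H$. It places no restriction on the shape of $H$.

\begin{assumption}\label{comp}
There are $a>0$ and a nonzero finite measure $\nu$ on $(a,\infty)$, with tail $H(x)=\nu((x,\infty))$, for which the following hold.
\begin{itemize}
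\item[(i)] The closure $\cF$ of $\{0\}\cup\{\phi_\sigma:\sigma\in\hS\}$ is compact in $B$. The field is scaled so that $\max_{h\in\cF}h^*=1$.
\item[(ii)] For some measurable $w\ge0$ and some $p>0$,
\[
\bar\rho_\sigma(x)\le w(\sigma)H(x)\quad(x\ge a,\ \sigma\in\hS),\qquad
\int_{\hS}w(\sigma)\|\phi_\sigma\|^p\,m(d\sigma)<\infty .
\]
\item[(iii)] There is $t_0\in M$ such that, for each $\delta>0$ and some $c_\delta>0$,
\[
\int_{\{\sigma\in\hS:\ \phi_\sigma(t_0)>1-\delta\}}\bar\rho_\sigma(x)\,m(d\sigma)\ge c_\delta H(x),\qquad x\ge a .
\]
\end{itemize}
\end{assumption}

If $\bar\rho_\sigma$ does not depend on $\sigma\in\hS$, we may take $w=1$, and (iii) follows from (i) once a null set has been removed from $\hS$.

Let $\cC$ be the closed convex hull of $\cF$, which is compact by Mazur's theorem. The possible limiting shapes will be the elements of the compact set
\[
\cK=\{h\in\cC: h^*=1\}.
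\]

\subsection{Regularity of the profiles}

The cube is the disjoint union of its open faces $J$, of dimensions $0,\dots,d$. A point $t\in J$ is \emph{critical} for $h$ if the gradient of $h_{|J}$ vanishes there. Its \emph{index} is the number of negative eigenvalues of the Hessian of $h_{|J}$. We call $h$ a \emph{Morse function} if, at each critical point, this Hessian is nonsingular and the partial derivatives in the remaining coordinates are nonzero.

With light tails only the global maxima need to be nondegenerate. Call a global maximizer $t$ of $h$ a \emph{regular peak} if $(\partial_j\partial_lh(t))_{j,l\in I}$ is negative definite, where $I=\{j:\partial_jh(t)=0\}$. This is so if $h$ is a Morse function, and also if $\nabla^2h(t)$ is negative definite.

\begin{assumption}\label{peaks}
Whenever $h\in\cF$ and $h(t)=1$, the point $t$ is a regular peak of $h$.
\end{assumption}

We then put $k_0=\sup_{h\in\cF}\#\{t\in M:h(t)=1\}$. This number is finite, by Lemma \ref{lpeaks}.

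\section{Limit theorems for the field and its critical points}

Let $N_h(J,i;u)$ be the number of critical points of $h$ in $J$ that have index $i$ and at which $h>u$. For $n\ge1$, let $h^{J,i}_{[n]}$ be the positive part of the $n$th largest value of $h$ at its critical points of index $i$ in $J$. It is $0$ if there are fewer than $n$ such points, and we set $h^{J,i}_{[0]}=h^*$.

Under Assumption \ref{RV}, choose $\sigma\in\hS$ with law proportional to $w(\sigma)(\phi_\sigma^*)^\alpha m(d\sigma)$ and put $\Theta=\phi_\sigma/\phi_\sigma^*$. Let $V$ be independent of $\Theta$, with $\P\{V\le v\}=v^\alpha$ for $0\le v\le1$.

A statement holds \emph{with high probability} if it holds on events whose $\P_u$-probabilities tend to one as $u\to\infty$. Local maxima are understood relative to $M$.

\begin{theorem}\label{main}
Let $X$ satisfy Assumption \ref{smooth}.

{\rm(a)} Under Assumption \ref{RV}, the $\P_u$-law of $X/u$ converges weakly in $B$ to the law of $\Theta/V$. If $\Theta$ is a.s.\ a Morse function, then, for all integers $n(J,i)\ge0$,
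\begin{equation}\label{formula}
\P_u\{N_X(J,i;u)\ge n(J,i)\text{ for all }J,i\}\to
\frac{\int_{\hS}w(\sigma)\bigl(\min_{J,i}(\phi_\sigma)^{J,i}_{[n(J,i)]}\bigr)^\alpha m(d\sigma)}
{\int_{\hS}w(\sigma)(\phi_\sigma^*)^\alpha m(d\sigma)} .
\end{equation}

{\rm(b)} Under Assumption \ref{comp}, the following are equivalent:
\begin{itemize}
\item[\rm(b1)] $\P\{X(t_0)>u\}$ is rapidly varying;
\item[\rm(b2)] $\P\{X^*>u\}$ is rapidly varying;
\item[\rm(b3)] $\P_u\{\dist(X/u,\cK)>\delta\}\to0$ for every $\delta>0$, the distance being that of $B$.
\end{itemize}
They hold whenever $H$ is rapidly varying. When they hold, {\rm(b3)} is also true with $\P\{\,\cdot\mid X(t_0)>u\}$ in place of $\P_u$.

{\rm(c)} Suppose that Assumptions \ref{comp} and \ref{peaks} and the conditions in {\rm(b)} hold. Then, with high probability, $N_X(J,i;u)=0$ whenever $i<\dim J$, and $X$ has between $1$ and $k_0$ local maxima above $u$. If $k_0=1$ and no member of $\cF$ takes the value $1$ on $\partial M$, then, with high probability, the only critical point above $u$ is an interior maximum.
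\end{theorem}

\begin{remark}
Formula \eqref{formula} and its description through $\Theta$ and $V$ are due to \cite{AST}; separating the two signs in $\sigma$ gives the expression printed there. The hypotheses of \cite[Theorem 3.1]{AST} imply those of part (a). Among the hypotheses dropped is the Morse property of $X$ itself, which was checked in \cite{AST} for a class of type $G$ moving averages.
\end{remark}

\begin{remark}
Part (b) says nothing about the number of jumps that produce the exceedance. With bounded jumps this number is at least of order $u$. What the proof shows is that the sizes of the relevant jumps add up to at most $(1+o(1))u$. To reach the level $u$, nearly all of this total must be carried by profiles that are close to $1$ at a common point.
\end{remark}

\section{The topology of excursion sets}

Since Theorem \ref{main} controls the field in $C^2$, it describes the topology of $A_u$, and not only its Euler characteristic.

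\begin{corollary}\label{top}
{\rm(a)} In the setting of \eqref{formula}, for any collection $\mathcal T$ of homeomorphism types, the inner and outer $\P_u$-probabilities that $A_u$ has type in $\mathcal T$ converge to the probability that $\{\Theta>V\}$ does. In particular, the Betti numbers and the Euler characteristic converge jointly in law.

{\rm(b)} In the setting of Theorem \ref{main}{\rm(c)}, with high probability $A_u$ has between $1$ and $k_0$ components, all contractible. If $k_0=1$, its Euler characteristic is $1$ with high probability.
\end{corollary}

\begin{proof}
Part (b) follows from (b3) and Lemma \ref{lpeaks}. For (a), note that $1$ is a.s.\ not a critical value of $\Theta/V$ on any face. So it suffices to show that the type of $\{h>1\}$ is locally constant near any $h$ with this property. We use the usual isotopy argument.

At each $t$ with $h(t)=1$ there is a $j$ with $0<t_j<1$ and $\partial_jh(t)\ne0$. A partition of unity therefore gives $\eta>0$ and a smooth vector field $\xi$, tangent to all faces, with $\langle\nabla h,\xi\rangle\ge1$ on $\{|h-1|\le3\eta\}$. Let $\chi$ be a $C^1$ cutoff that is supported in this set and equals $1$ on $\{|h-1|\le2\eta\}$. For $h'$ close to $h$ put $h_r=h+r(h'-h)$, $0\le r\le1$, and let $\Phi_r$ be the flow of
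$-\chi\,(h'-h)\,\xi/\langle\nabla h_r,\xi\rangle$.
This flow preserves $M$. The derivative of $h_r(\Phi_r(t))$ in $r$ is $(1-\chi)(h'-h)$, evaluated at $\Phi_r(t)$, and it vanishes when $|h_r(\Phi_r(t))-1|<\eta$. Hence $\Phi_1$ maps $\{h>1\}$ onto $\{h'>1\}$.
\end{proof}

When $k_0>1$ we do not identify the law of the number of components in (b).

\section{An example: Moving averages with light tails}

In this section $S=\R^d$, the random measure $\mu$ is stationary with L\'evy measure $ds\,\rho(dx)$, and
\[
X(t)=\int_{\R^d}g(t-s)\,\mu(ds).
\]
Write $g_s=g(\cdot-s)_{|M}$, $H(x)=\rho((x,\infty))$, $Q(u)=\P\{X^*>u\}$ and $Q_0(u)=\P\{X(0)>u\}$. The following condition is in force throughout.

\begin{condition}\label{MA}
Assumption \ref{smooth} holds, and:
\begin{itemize}
\item[(i)] $g(0)=1$, $|g(t)|<1$ for $t\ne0$, $\Lambda=-\nabla^2g(0)$ is positive definite, and $\int\|g_s\|^p\,ds<\infty$ for some $p>0$;
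\item[(ii)] $H(a)>0$ for some $a>0$, and either $g\ge0$ or $\rho((-\infty,-x))\le CH(x)$ for $x\ge a$.
\end{itemize}
\end{condition}

The integrability in (i) forces $g$ and its first two derivatives to vanish at infinity. Indeed, a value larger than $\eps$ in modulus at $z$ gives $\|g_s\|>\eps$ for all $s\in M-z$. Hence $\{0\}\cup\{\pm g_s:s\in\R^d\}$ is compact, and Assumption \ref{comp} holds with constant $w$ and with any $t_0\in M$.

The only member of $\cF$ that equals $1$ at $t$ is $g_t$. Every member of $\cC$ is the barycentre of a probability measure on $\cF$, and so
\[
\cK=\{g_t:t\in M\}.
\]

\subsection{The shape and position of the excursion set}

Let $\tau$ be the lexicographically first maximizer of $X$, let $U$ be uniform on $M$, and put $\mathcal E(r)=\{z\in\R^d:z^{\top}\Lambda z<2r\}$.

\begin{theorem}\label{shape}
The $\P_u$-law of $X/u$ converges weakly in $B$ to the law of $g_U$ if and only if $Q_0$ is rapidly varying. This is so whenever $H$ is rapidly varying. In that case $\tau$ converges in law to $U$. Moreover, for each $\eps\in(0,1)$, with high probability $\tau$ is interior and is the only critical point above $u$, the set $A_u$ is convex, and
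\begin{equation}\label{ell}
(1-\eps)\,\mathcal E(X^*/u-1)\subset A_u-\tau\subset(1+\eps)\,\mathcal E(X^*/u-1).
\end{equation}
\end{theorem}

\begin{proof}
Necessity, and the assertion about $H$, follow from Theorem \ref{main}(b). Suppose that $Q_0$ is rapidly varying.

Given $\eps$, choose $r<\eps/2$ small, and then $\delta=\delta(\eps)>0$ small. If $\|X/u-g_t\|<\delta$ for some $t\in M$, then $A_u$ lies in the open ball of radius $r$ about $t$, and on the part of the closed ball in $M$,
\[
(1+\eps)^{-2}\Lambda\preceq-\nabla^2X/u\preceq(1-\eps)^{-2}\Lambda .
\]
So on the event $\{X^*>u,\ \dist(X/u,\cK)<\delta\}$ the set $A_u$ is convex, its diameter is less than $\eps$, and $X$ is strictly concave on it. On the smaller event
\begin{equation}\label{good}
G_u=\{X^*>u,\ \dist(X/u,\cK)<\delta,\ \dist(\tau,\partial M)\ge\eps\}
\end{equation}
the ball lies in $M$ and $\nabla X(\tau)=0$. Taylor's formula then gives \eqref{ell}. Here the inner ellipsoid cannot leave the ball, because $X\le u$ on the boundary of the ball. By (b3), both $\operatorname{diam}A_u$ and $\|X/u-g_\tau\|$ tend to zero in $\P_u$-probability.

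It remains to locate $\tau$. For $n\ge2$, the cube $M$ contains $(n-1)^d$ disjoint closed cubes of side $1/n$, and with high probability $A_u$ meets at most one of them. By stationarity, all translates of $[0,1/n]^d$ in $M$ are met with the same $\P_u$-probability. This probability is therefore at most $(n-1)^{-d}+o(1)$. Covering a closed set $D\subset M$ by grid cubes and letting $n\to\infty$ gives
\[
\limsup_{u\to\infty}\P_u\{A_u\cap D\ne\varnothing\}\le|D|,
\]
where $|\cdot|$ is Lebesgue measure. Thus $\tau$ converges in law to $U$, and $A_u$ misses $\partial M$ with high probability. Also $\limsup_u\P_u(G_u^c)\le2d\eps$. Since $\eps$ may be taken arbitrarily small, all the assertions follow.
\end{proof}

\subsection{The tail of the supremum}

We now compare the volume of the ellipsoid in \eqref{ell} with the identity $\E|A_u|=Q_0(u)$. This comparison is the idea behind Berman's sojourn method \cite{Berman} and Aldous's clumping heuristic \cite{Aldous}.

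Recall that $X(0)$ is in the Gumbel domain of attraction, with auxiliary function $b>0$, if
\begin{equation}\label{gumbel}
Q_0(u+yb(u))/Q_0(u)\to e^{-y},\qquad y\in\R .
\end{equation}
In that case $b(u)=o(u)$ and $Q_0$ is rapidly varying \cite[Section 1.1]{Resnick}.

\begin{theorem}\label{sup}
If $Q_0$ is rapidly varying, then
\begin{equation}\label{frac}
\E(X^*-u)_+^{d/2}\sim\Gamma(1+d/2)\sqrt{\det\Lambda}\,\Bigl(\frac u{2\pi}\Bigr)^{d/2}Q_0(u).
\end{equation}
If \eqref{gumbel} holds, then so does \eqref{intro}, and the $\P_u$-law of $(X^*-u)/b(u)$ converges to the standard exponential law.
\end{theorem}

\begin{proof}
Put $\gamma=d/2$ and $W_u=(X^*/u-1)_+^\gamma$. We have $|\mathcal E(r)|=c_\Lambda r^\gamma$, where
$c_\Lambda=(2\pi)^\gamma/(\Gamma(1+\gamma)\sqrt{\det\Lambda})$.
Thus \eqref{frac} says that $\E|A_u|\sim c_\Lambda\E W_u$. On the event $G_u$ of \eqref{good}, the ratio $|A_u|/(c_\Lambda W_u)$ lies between $(1-\eps)^d$ and $(1+\eps)^d$. We show that $G_u^c$ contributes little to either expectation.

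Suppose that $\dist(t,\partial M)\ge2\eps$. If $X(t)>u$ and $\dist(X/u,\cK)<\delta$, then $G_u$ occurs. The last assertion of Theorem \ref{main}(b), with $t_0=t$, and bounded convergence give
\[
\E\bigl[|A_u|;G_u^c\bigr]=Q_0(u)\int_M\P\{G_u^c\mid X(t)>u\}\,dt\le(4d\eps+o(1))\,\E|A_u| .
\]

Next,
\[
\E[W_u;G_u^c]=\int_0^\infty\P_{(1+y)u}(G_u^c)\,Q((1+y)u)\,d(y^\gamma).
\]
Since $\cK$ is bounded, there is $\eta>0$ such that $\dist(X/v,\cK)<\delta/2$ implies $\dist(X/u,\cK)<\delta$ whenever $u\le v\le(1+\eta)u$. The range $y\le\eta$ therefore contributes at most $(2d\eps+o(1))\E W_u$. By (b2) and \eqref{potter}, the range $y>\eta$ contributes $O(Q((1+\eta)u))$. This is $o(\E W_u)$, because $\E W_u\ge(\eta/2)^\gamma Q((1+\eta/2)u)$. Letting $\eps\to0$ proves \eqref{frac}.

Now assume \eqref{gumbel}. Let $\psi_u(y)$ be $Q(u+yb(u))$ divided by the right-hand side of \eqref{intro}, and write
\[
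\mathcal I\psi(z)=\frac1{\Gamma(\gamma)}\int_z^\infty(y-z)^{\gamma-1}\psi(y)\,dy .
\]
Formula \eqref{frac} at the level $u+zb(u)$ says that $\mathcal I\psi_u(z)\to e^{-z}$ for each real $z$. The functions $\psi_u$ are nonincreasing, and $\psi_u(z+1)\le\Gamma(1+\gamma)\mathcal I\psi_u(z)$. By Helly's theorem, every sequence of levels tending to infinity has a subsequence along which $\psi_u$ converges to a finite nonincreasing $\psi$ at the continuity points of $\psi$.

For $r>2|z|$, the part of $\mathcal I\psi_u(z)$ coming from $y>r$ is at most $C\,\mathcal I\psi_u(r/2)\to Ce^{-r/2}$, with $C$ depending only on $d$. So we may pass to the limit and obtain $\mathcal I\psi(z)=e^{-z}$. Applying $\mathcal I$ once more gives
\[
\frac1{(d-1)!}\int_z^\infty(y-z)^{d-1}\psi(y)\,dy=e^{-z},
\]
and $d$ differentiations give $\psi(z)=e^{-z}$. Hence $\psi_u(y)\to e^{-y}$ for all $y$, which proves both remaining claims.
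\end{proof}

\subsection{There is no third regime}

For kernels such as $e^{-|t|^2}$, parts (a) and (b) of Theorem \ref{main} account for every case in which a limit exists.

\begin{theorem}\label{dich}
Suppose that $g\ge0$, that $\nabla g\ne0$ on $\{0<g<1\}$, and that $\int\|g_s\|^p\,ds<\infty$ for all $p>0$. Then the $\P_u$-law of $X/u$ converges weakly in $B$ if and only if either $H$ is regularly varying with a finite negative exponent, or $Q_0$ is rapidly varying.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorems \ref{main}(a) and \ref{shape}. Suppose that $X/u$ converges in law to $Z$. Then $Q(Lu)/Q(u)\to\P\{Z^*>L\}$ for all but countably many $L>1$. If $Z^*=1$ a.s., then (b2) holds, and hence so does (b1). Otherwise the limit is positive for a set of $L$ of positive measure, so $Q$ is regularly varying \cite[Theorem 1.4.1]{BGT}. Its exponent $-\alpha$ is negative because $Z^*<\infty$.

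By step (i) of Section 6, $\bar\lambda(u)=\lambda\{h^*>u\}$ is then asymptotic to $Q(u)$, and the law of $h/u$ under $\lambda(\,\cdot\mid h^*>u)$ converges. Consider the functional
\[
\Psi(h)=1-(\max\nolimits_{\partial M}h)_+/h^*,
\]
which is bounded, continuous and scale invariant on $\{h^*>0\}$. By the assumption on $\nabla g$, we have $\Psi(g_s)>0$ exactly when $s$ is interior to $M$, and then $g_s^*=1$. The conditional mean of $\Psi$ is thus a positive multiple of $H(u)/\bar\lambda(u)$, so this ratio converges. If the limit were zero, Potter's bounds \cite[Theorem 1.5.6]{BGT} would give
\[
\bar\lambda(u)=\int H(u/g_s^*)\,ds\le o(1)\int\bar\lambda(u/g_s^*)\,ds\le o(1)\,\bar\lambda(u)\int(g_s^*)^{\alpha/2}ds,
\]
which is impossible. Hence $H$ is regularly varying with exponent $-\alpha$.
\end{proof}

\subsection{Examples: Gamma noise, bounded jumps and lacunary jumps}

Let $g\ge0$ satisfy Condition \ref{MA}(i) with $p=1$. Let $\rho$ be a nonzero measure on $(0,\infty)$ with $\int x\,\rho(dx)<\infty$, and take $X=\sum_ix_ig_{s_i}$, the sum running over a Poisson process of intensity $ds\,\rho(dx)$. The series converges absolutely in $B$, so Condition \ref{MA} holds.

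\begin{example}
Let $\rho(dx)=\beta x^{-1}e^{-x}dx$. This measure is not convolution equivalent, since $\int_1^\infty e^x\rho(dx)=\infty$, but Theorem \ref{shape} applies to it. By Laplace's method, the L\'evy measure of $X(0)$ has tail
\[
\int H(u/g(s))\,ds\sim\beta u^{-1}e^{-u}\,\frac{(2\pi/u)^{d/2}}{\sqrt{\det\Lambda}} .
\]
A tail asymptotic to $cu^{-r}e^{-u}$ with $r>1$ is convolution equivalent, and an infinitely divisible variable $\zeta$ with such a L\'evy tail satisfies $\P\{\zeta>u\}\sim cu^{-r}e^{-u}\,\E e^\zeta$ \cite{Pakes,Wat}. Thus \eqref{gumbel} holds with $b=1$. Computing $\E e^{X(0)}$ and using \eqref{intro}, we obtain
\[
\P\{X^*>u\}\sim\beta u^{-1}e^{-u}\exp\Bigl\{-\beta\int_{\R^d}\log(1-g(s))\,ds\Bigr\}.
\]
\end{example}

\begin{example}
Let $\rho$ have right endpoint $1$. This includes ordinary Poisson shot noise. More than $u$ jumps are now needed to exceed $u$. Theorem \ref{shape} applies, and we claim that
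\[
\P\{X^*>u\}\sim\sqrt{\det\Lambda}\,\Bigl(\frac{u\log u}{2\pi}\Bigr)^{d/2}\P\{X(0)>u\}.
\]

We check \eqref{gumbel} by the standard method of tilting and Fourier inversion. Let $\kappa(\theta)=\log\E e^{\theta X(0)}$, define $\theta$ by $\kappa'(\theta)=u$, and put $v^2=\kappa''(\theta)$. Both $u$ and $v^2$ are $e^{\theta(1+o(1))}$, so $\theta\sim\log u$. Let $\E_\theta$ refer to the law tilted by $e^{\theta X(0)}$, and let $\chi$ be the characteristic function of $X(0)-u$ under this law. The jumps are bounded and $v\to\infty$, so $\chi(\xi/v)\to e^{-\xi^2/2}$. Also
\[
-\log|\chi(\xi)|=\iint e^{\theta xg(s)}\bigl(1-\cos(\xi xg(s))\bigr)\,ds\,\rho(dx)\ge
\begin{cases}v^2\xi^2/4,&|\xi|\le1,\\ ce^{\theta/4},&|\xi|>1.\end{cases}
\]
For the second bound, restrict to $x\ge1/2$ and to $s$ near a point where $g>1/2$ and $\nabla g\ne0$. There the image of $ds$ under $g$ dominates a multiple of Lebesgue measure on an interval.

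Fourier inversion now gives
\[
\sqrt{2\pi}\,v\theta\;\E_\theta k\bigl(\theta(X(0)-u)\bigr)\to\int k
\]
for every continuous integrable $k$ with compactly supported Fourier transform. The function $e^{-z}1_{\{z>y\}}$ lies between two such functions whose integrals are arbitrarily close \cite{GV}. Therefore
\[
Q_0(u+y/\theta)\sim e^{\kappa(\theta)-\theta u-y}/(\sqrt{2\pi}\,v\theta),
\]
which gives \eqref{gumbel} with $b(u)=1/\theta$.
\end{example}

\begin{example}
Condition (b1) is strictly weaker than rapid variation of $H$. Take $\rho=\sum_{n\ge1}e^{-2^n}\delta_{2^n}$, so that $H$ is constant on each $[2^n,2^{n+1})$. We have $\E e^{\theta X(0)}<\infty$ for $\theta<1$. In the other direction, fix $j\ge2$ and choose $2^n\in(u/(2j),u/j]$. One can raise $X(0)$ above $u$ with at most $5j$ jumps of size $2^n$, placed where $g(-s)>1-1/j$, whose total size is at most $u/(1-1/j)+u/j$. Hence $\log Q_0(u)\sim-u$, and $Q_0$ is rapidly varying.

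For $\rho=\sum_{n\ge1}4^{-n}\delta_{2^n}$, on the other hand, $H$ is not regularly varying and $Q_0(u)\ge cu^{-2}$. For the kernels of Theorem \ref{dich} there is then no limit.
\end{example}

\section{Proof of Theorem \ref{main}}

Steps (i) and (ii) prove part (a). They follow the familiar argument of one large jump, as in \cite{RS,HL,AST}. The point is that the rest of the field only has to be bounded in probability in $B$, so no tail estimate for the derivatives of the large jumps is needed.

Steps (iii)--(vi) prove parts (b) and (c), by comparing the field with a single real compound Poisson variable. The main tool is Lemma \ref{lint}: multiplying the intensity of a Poisson sum by a constant affects its tail no more, up to a constant factor, than an arbitrarily small dilation of the level. The four lemmas we use are proved at the end.

Throughout, $Q(u)=\P\{X^*>u\}$, and inequalities between tails are meant for large $u$. For $K>0$, let $Y_K$ be what remains of $X$ when the jumps of norm greater than $K$ are removed.

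\step{i}{Reduction to one jump}
Put $\bar\lambda(u)=\lambda\{h^*>u\}$, and let $h_u$ have the law $\lambda(\,\cdot\mid h^*>u)$. Suppose that one of $Q$ and $\bar\lambda$, which we call $R$, is regularly varying with exponent $-\alpha<0$. We claim that $Q\sim\bar\lambda$, and that $X/u$ converges in law under $\P_u$ if and only if $h_u/u$ converges in law, the limits being equal.

The number $n_u$ of jumps with $h^*>u$ is Poisson with mean $\bar\lambda(u)\to0$. Given $n_u=1$, the field is distributed as $h_u+X_u$, where $X_u$ has the law of $X$ given $n_u=0$. Since $\P\{n_u=0\}\to1$, we have $\|X_u\|/u\to0$ in probability. For $0<\eps<1/2$ it follows that
\begin{equation}\label{low1}
Q((1-\eps)u)\ge(1+o(1))\bar\lambda(u).
\end{equation}
In particular, $\bar\lambda\le CR$.

Let $\xi_1,\dots,\xi_N$ be the maxima of the jumps of norm greater than $1$. Here $N$ is Poisson and the $\xi_i$ are i.i.d. If $X^*>u$, then $\|Y_1\|>\eps u$, or some $\xi_i$ exceeds $(1-2\eps)u$, or two of the $\xi_i$ exceed $\eps u/N$. The first event has probability $o(R(u))$, by Lemma \ref{lsmall}. Potter's bounds give
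\[
\P\{\xi_1>\eps u/n\}\le Cn^{\alpha+1}R(u),\qquad n\ge1;
\]
when $\eps u/n$ is bounded this holds because $u^{\alpha+1}R(u)\to\infty$. So the third event has probability at most $C\,\E N^{2\alpha+4}R(u)^2$. Hence
\[
Q(u)\le\bar\lambda((1-2\eps)u)+o(R(u)).
\]
Together with \eqref{low1}, this gives $Q\sim\bar\lambda$ on letting $\eps\to0$.

Finally, $\P\{h_u^*>(1+\eps)u\}\to(1+\eps)^{-\alpha}$ for every $\eps>0$, so $\P\{X^*>u\mid n_u=1\}\to1$. Since $\P\{n_u=1\}\sim Q(u)$, the events $\{n_u=1\}$ and $\{X^*>u\}$ differ by an event of probability $o(Q(u))$. The claim follows.

\step{ii}{Proof of part {\rm(a)}}
Let $D\subset\hS$ be measurable and let $y\ge1$. Assumption \ref{RV} and dominated convergence give
\[
\frac1{H(u)}\int_D\bar\rho_\sigma(yu/\phi_\sigma^*)\,m(d\sigma)\to y^{-\alpha}\int_Dw(\sigma)(\phi_\sigma^*)^\alpha m(d\sigma).
\]
The dominating function $Cw(\sigma)(\phi_\sigma^*)^p$ comes from Potter's bounds. Thus $\bar\lambda$ is regularly varying, and $(h_u/h_u^*,u/h_u^*)$ converges in law to $(\Theta,V)$. By step (i), $X/u$ converges in law to $\Theta/V$.

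Let $h$ be a Morse function for which $1$ is not a critical value. On each face $J$, the gradient of $h$ along $J$ has no zeros in $\bar J\setminus J$, and has finitely many zeros in $J$, all nondegenerate. By the inverse function theorem, each zero persists uniquely under a small $C^2$ perturbation, with the same index and on the same side of the level $1$. By compactness no new zeros appear. So all the counts $N_\cdot(J,i;1)$ are constant near $h$.

Almost surely $\Theta/V$ is such a function. The left-hand side of \eqref{formula} therefore converges to
\[
\P\Bigl\{V<\min_{J,i}\Theta^{J,i}_{[n(J,i)]}\Bigr\}=\E\Bigl(\min_{J,i}\Theta^{J,i}_{[n(J,i)]}\Bigr)^\alpha,
\]
which is the right-hand side.

\step{iii}{A reference Poisson sum and a lower bound}
From now on Assumption \ref{comp} holds, and $Q_0(u)=\P\{X(t_0)>u\}$. For a finite measure $\nu'$ on $(0,\infty)$, let $T(\nu')$ be the sum of the points of a Poisson process of intensity $\nu'$. Put
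\[
q(u)=\P\{T(\nu)>u\}.
\]
If $\nu'((x,\infty))\le\nu''((x,\infty))$ for all $x\ge0$, then $T(\nu')$ is stochastically smaller than $T(\nu'')$. To see this, apply the inverses of the two tails to the same unit rate Poisson process.

We claim that, for every $L>1$,
\begin{equation}\label{lower}
q(Lu)\le C_LQ_0(u)\le C_LQ(u).
\end{equation}
Choose $\delta\in(0,1)$ with $(1+\delta)/(1-\delta)<L$. The jumps with size greater than $a$ and with $\phi_\sigma(t_0)>1-\delta$ have finite total intensity. By Assumption \ref{comp}(iii), the sum of their sizes stochastically dominates $T(c\nu)$ for some $c\in(0,1]$. The rest of $X(t_0)$ is independent of them, and exceeds $-\delta u$ with probability at least $1/2$. So
\[
Q_0(u)\ge\tfrac12\,\P\Bigl\{T(c\nu)>\frac{1+\delta}{1-\delta}\,u\Bigr\}.
\]
Lemma \ref{lint}, applied to the measure $c\nu$ with the factor $1/c$, gives \eqref{lower}.

\step{iv}{Splitting $X$ and bounding the pieces}
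Let $R$ be one of $q$, $Q_0$ and $Q$, and suppose that $R$ is rapidly varying. By \eqref{lower}, $q(Lu)\le C_LR(u)$ for every $L>1$. Since $1-e^{-H(x)}\le q(x)$, it follows from \eqref{potter} that $H$ decays faster than every power.

Fix $\eps\in(0,1/4)$ and put $K=\eps a/8$. Choose $j_0\ge6$ with $K2^{j_0}\ge a$ and $\sum_{j\ge j_0}2^{1-j/2}\le\eps$. Write
\[
X=Y_K+X^{\rm near}+X^{\rm far}+X^- .
\]
Here $X^{\rm near}$ is the sum of the upward jumps of norm greater than $K$ with $\|\phi_\sigma\|>2^{-j_0}$, and $X^{\rm far}$ is the sum of the other upward jumps of norm greater than $K$. The last term, $X^-\le0$, collects the remaining jumps of norm greater than $K$. The four terms are independent.

We start with $Y_K$. All points of $T(\nu)$ exceed $a$, so $q(3u)$ is at least the probability that there are exactly $\lceil3u/a\rceil$ of them. Thus $\log q(3u)\ge-(3/a+o(1))u\log u$. By Lemma \ref{lsmall}, $\log\P\{\|Y_K\|>\eps u\}\le-(4/a+o(1))u\log u$. Hence
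\begin{equation}\label{ysmall}
\P\{\|Y_K\|>\eps u\}=o(q(3u))=o(R(2u)).
\end{equation}

Next, let $T^{\rm near}$ be the sum of the sizes of the jumps in $X^{\rm near}$. By convexity,
\begin{equation}\label{hull}
X^{\rm near}\in T^{\rm near}\,\cC .
\end{equation}
The intensity of these sizes is finite, and by Assumption \ref{comp}(ii) its tail is at most $CH(x)$ for $x\ge a$. So $T^{\rm near}$ is stochastically smaller than $T(C\nu)$ for some $C\ge1$. Lemma \ref{lint} gives
\begin{equation}\label{near}
\P\{T^{\rm near}>(1+2\eps)u\}\le Cq((1+\eps)u).
\end{equation}

For $j\ge j_0$, let $T_j$ be the sum of the sizes of the jumps in $X^{\rm far}$ with $2^{-j-1}<\|\phi_\sigma\|\le2^{-j}$. These sizes exceed $K2^j\ge a$. Let $\nu_j$ be the restriction of $\nu$ to $(K2^j,\infty)$. By Assumption \ref{comp}(ii), $T_j$ is stochastically smaller than $T(c_j\nu_j)$, where $c_j=C2^{jp}\ge1$. Lemma \ref{lint} with $L=2$ gives
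\[
\P\{T_j>2^{1+j/2}u\}\le3c_j^2\exp\{c_j^2H(K2^j)\}\,q(2^{j/2}u)\le C4^{jp}R(2^{j/2-1}u).
\]
The last constant does not depend on $j$, because $H$ decays faster than every power. Now $\|X^{\rm far}\|\le\sum_{j\ge j_0}2^{-j}T_j$. By the choice of $j_0$, and by \eqref{potter} with $n>4p$,
\begin{equation}\label{far}
\P\{\|X^{\rm far}\|>\eps u\}\le C\sum_{j\ge6}4^{jp}R(2^{j/2-3}\cdot4u)\le CR(4u)=o(R(2u)).
\end{equation}

Let $\Omega_u$ be the union of the events in \eqref{ysmall}, \eqref{near} and \eqref{far}. Every member of $\cC$ is at most $1$, and $X^-\le0$. So $X^*\le(1+4\eps)u$ outside $\Omega_u$, and
\begin{equation}\label{upper}
Q((1+4\eps)u)\le\P(\Omega_u)\le Cq((1+\eps)u)+o(R(2u)).
\end{equation}

\step{v}{The three tails vary rapidly together}
Call two positive nonincreasing functions \emph{comparable} if $R_1(Lu)\le C_LR_2(u)$ and $R_2(Lu)\le C_LR_1(u)$ for every $L>1$. If they are comparable and $R_2$ is rapidly varying, then so is $R_1$, because
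\[
R_1(L^3u)\le CR_2(L^2u)=o(R_2(Lu))=o(R_1(u)).
\]

Suppose first that $R=Q_0$ or $R=Q$ is rapidly varying. We have $R\le Q$ and $R(2u)\le R((1+4\eps)u)$. So the error term in \eqref{upper} can be absorbed, and $R((1+4\eps)u)\le Cq(u)$. By \eqref{lower}, $R$ and $q$ are comparable, and $q$ is rapidly varying.

Conversely, suppose that $q$ is rapidly varying. Then \eqref{upper} with $R=q$, together with \eqref{lower}, shows that $Q_0$ and $Q$ are both comparable with $q$. Thus (b1) and (b2) are each equivalent to rapid variation of $q$. By Lemma \ref{lrapid}, they hold if $H$ is rapidly varying.

\step{vi}{The end of the proof}
Condition (b3) implies that $X^*/u\to1$ in $\P_u$-probability, which is (b2).

Now assume (b1). By \eqref{upper} with $R=Q_0$, and by \eqref{lower},
\begin{equation}\label{negl}
\P(\Omega_u)\le CQ_0((1+\eps/2)u)=o(Q_0(u)).
\end{equation}
Let $D_u$ be either $\{X^*>u\}$ or $\{X(t_0)>u\}$. In both cases $\P(\Omega_u\mid D_u)\to0$, by \eqref{negl}.

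It remains to control $X^-$. Let $D_u^+$ be the event $D_u$ with $X-X^-$ in place of $X$. It is independent of $X^-$, and $D_u^+\cap\{X^-=0\}\subset D_u\subset D_u^+$. Since $X^-$ is compound Poisson, $\P\{X^-=0\}>0$, and so
\[
\P\{\|X^-\|>\eps u\mid D_u\}\le\frac{\P\{\|X^-\|>\eps u\}}{\P\{X^-=0\}}\to0 .
\]
Outside $\Omega_u\cup\{\|X^-\|>\eps u\}$, it follows from \eqref{hull} and $0\in\cC$ that
\[
\dist(X/u,\cC)\le3\eps+2\eps\max_{h\in\cC}\|h\| .
\]
As $\eps$ is arbitrary, $\dist(X/u,\cC)\to0$ in probability, given $D_u$. On $D_u$ we have $(X/u)^*>1$. Since $\cC$ is compact, $\dist(h_n,\cC)\to0$ and $h_n^*\ge1$ imply $\dist(h_n,\cK)\to0$. This proves (b3) under both conditionings, and completes part (b). Part (c) follows from (b3) and Lemma \ref{lpeaks}. \qed

\medskip
We turn to the lemmas. The constant in the first one does not depend on the distribution of the points.

\begin{lemma}\label{lint}
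Let $\nu$ be a measure on $(0,\infty)$ with finite mass $|\nu|$. Let $c\ge1$, $L>1$ and $\beta=L/(L-1)$. Then, for all $v>0$,
\[
\P\{T(c\nu)>Lv\}\le(\beta+1)\,c^\beta\exp\{c^\beta|\nu|\}\,\P\{T(\nu)>v\}.
\]
\end{lemma}

\begin{proof}
Put $\Sigma_n(v)=\nu^{\otimes n}\{x_1+\dots+x_n>v\}$, so that
\begin{equation}\label{series}
\P\{T(c\nu)>v\}=e^{-c|\nu|}\sum_{n\ge1}\frac{c^n}{n!}\,\Sigma_n(v).
\end{equation}
For $n\ge1$ let $k=\lceil n/L\rceil$ and $l=n-k=\lfloor n/\beta\rfloor$. If $n$ positive numbers have sum greater than $Lv$, then the $k$ largest have sum greater than $v$. Hence $\Sigma_n(Lv)\le\binom nk|\nu|^l\Sigma_k(v)$. Also $\Sigma_k(v)/k!\le e^{|\nu|}\P\{T(\nu)>v\}$, by \eqref{series}. Therefore
\begin{equation}\label{term}
e^{-c|\nu|}\frac{c^n}{n!}\,\Sigma_n(Lv)\le\frac{c^n|\nu|^l}{l!}\,\P\{T(\nu)>v\}.
\end{equation}
We have $n<\beta(l+1)$, and each $l$ arises from at most $\beta+1$ values of $n$. Summing over $n$ proves the lemma.
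\end{proof}

\begin{lemma}\label{lrapid}
If the tail $H$ of $\nu$ is rapidly varying, then so is $q$.
\end{lemma}

\begin{proof}
Fix $L>1$ and put $\eta(y)=\sup_{x\ge y}H(Lx)/H(x)$, which tends to $0$. If $x_1+\dots+x_n>Lu$, then $x_j>Lu/n$ for some $j$. Fix $j$ and the other coordinates, and call their sum $r$. The two constraints on $x_j$ then read $x_j>Ly$, where $y=\max(u/n,\,u-r/L)$. This set has $\nu$-measure at most $\eta(u/n)H(y)$, and $x_j>y$ implies $x_j+r>u$. Hence
\[
\Sigma_n(Lu)\le n\,\eta(u/n)\,\Sigma_n(u).
\]
In the series \eqref{series} for $q(Lu)$, use this bound for $n\le n_0$, and use \eqref{term} with $c=1$ for $n>n_0$. We obtain
\[
\frac{q(Lu)}{q(u)}\le n_0\,\eta(u/n_0)+\sum_{n>n_0}\frac{|\nu|^{\lfloor n/\beta\rfloor}}{\lfloor n/\beta\rfloor!}.
\]
Let $u\to\infty$ and then $n_0\to\infty$.
\end{proof}

The next estimate is known, with a better constant; see \cite{deA,Ros95}, and \cite[Theorem 26.1]{Sato} in finite dimensions. We include a short proof of the form we use.

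\begin{lemma}\label{lsmall}
Let $Y$ be an infinitely divisible element of a separable Banach space whose L\'evy measure is carried by the ball of radius $K$. Then, as $v\to\infty$,
\[
\log\P\{\|Y\|>v\}\le-(1+o(1))\frac{v\log v}{2K}.
\]
\end{lemma}

\begin{proof}
Write $Y=Z(1)$ for a c\`adl\`ag L\'evy process $Z$ with jumps of norm at most $K$. Put $\zeta_0=0$ and $\zeta_{n+1}=\inf\{r>\zeta_n:\|Z(r)-Z(\zeta_n)\|>K\}$. The increments of $(\zeta_n)$ are i.i.d., and $\|Z(r)\|\le2Kn$ for $r\le\zeta_n$.

Choose $r_0>0$ with $\P\{\sup_{r\le r_0}\|Z(r)\|\le K/2\}\ge1/2$. Cutting $[0,r_0]$ into $k$ equal parts shows that $\P\{\zeta_1\ge r_0/k\}^k\ge1/2$. Hence $\P\{\zeta_1<r\}\le Cr$ for all $r>0$, and so $\E e^{-n\zeta_1}\le C/n$. Finally,
\[
\P\{\|Y\|>2Kn\}\le\P\{\zeta_n<1\}\le e^n\bigl(\E e^{-n\zeta_1}\bigr)^n\le(Ce/n)^n.\qedhere
\]
\end{proof}

\begin{lemma}\label{lpeaks}
Under Assumptions \ref{comp}{\rm(i)} and \ref{peaks}, $k_0$ is finite, and there is $\delta>0$ with the following property. If $\dist(h,\cK)<\delta$, then $\{h>1\}$ has at most $k_0$ components. Each is contractible and contains exactly one local maximum of $h$, and every critical point in it has index equal to the dimension of its face. If no member of $\cF$ equals $1$ on $\partial M$, then $\{h>1\}$ does not meet $\partial M$.
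\end{lemma}

\begin{proof}
Let $\bar h\in\cK$. Since $\cF$ is compact, $\bar h=\int\phi\,\omega(d\phi)$ for a probability measure $\omega$ on $\cF$. If $\bar h(t)=1$, then $\phi(t)=1$ for $\omega$-almost every $\phi$. Thus $\bar h$ has at most $k_0$ maximizers, and under the last hypothesis of the lemma they are interior.

Fix a maximizer $t$ and let $I=\{j:\partial_j\bar h(t)=0\}$. For any $\phi$ that is maximal at $t$, the derivative $\partial_j\phi(t)$ is zero if $0<t_j<1$, nonnegative if $t_j=1$, and nonpositive if $t_j=0$. So, for $j\in I$, we have $\partial_j\phi(t)=0$ for $\omega$-almost every $\phi$. Assumption \ref{peaks} now shows that $(\partial_j\partial_l\bar h(t))_{j,l\in I}$ is negative definite.

Choose a small closed box $D$ that is a neighbourhood of $t$ in $M$. For all $h$ near $\bar h$, the derivatives $\partial_jh$, $j\notin I$, have a strict outward sign on $D$, and the Hessian in the coordinates $I$ is negative definite on $D$. Moving the coordinates outside $I$ to their values at $t$ increases $h$. It retracts $D$ onto a slice on which $h$ is strictly concave.

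It follows that $h_{|D}$ has exactly one local maximum, and that $D\cap\{h>1\}$ is either empty or contractible. All critical points in $D$ lie on the slice, where they have full index. Taking $h=\bar h$ shows that the maximizers of $\bar h$ are isolated. They are therefore finite in number, and the boxes can be chosen disjoint. For $h$ near $\bar h$, the set $\{h\ge1\}$ lies in the relative interiors of the boxes.

This proves the assertions for all $h$ in a neighbourhood of $\bar h$, and bounds the number of maximizers of the members of $\cK$ in that neighbourhood. Compactness of $\cK$ gives both $k_0<\infty$ and a uniform $\delta$.
\end{proof}

\end{document}
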